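\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\side}{\operatorname{side}}

\title[Bumps and Rough Singular Integrals]{On the Bump Conjecture for \\ Rough Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_\Omega$ be a homogeneous singular integral on $\R^d$, $d\ge2$, whose angular part $\Omega$ is merely bounded. We prove that $f\mapsto T_\Omega(\sigma f)$ is bounded from $L^2(\sigma)$ to $L^2(w)$ whenever, for some $\eta>0$,
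\[
\sup_{Q\text{ a cube}}\ \|\sigma\|_{L(\log L)^{1+\eta}(Q,\frac{dx}{|Q|})}\,\|w\|_{L(\log L)^{1+\eta}(Q,\frac{dx}{|Q|})}<\infty .
\]
This is false for $\eta=0$. In $L^p$ we obtain all logarithmic bumps allowed for smooth kernels, apart from a triangle of exponents that is empty when $p=2$. On the other hand, the bump conjecture of Cruz-Uribe and P\'erez for general Young functions, which is a theorem for Calder\'on--Zygmund operators, fails for $T_\Omega$ for every $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two weight inequalities for singular integrals without smoothness. A \emph{weight} is a non-negative locally integrable function on $\R^d$, $d\ge2$, identified with the measure it defines. A \emph{rough singular integral} is an operator
\[
T_\Omega f(x)=\mathrm{p.v.}\int\frac{\Omega(y/|y|)}{|y|^d}f(x-y)\,dy,\qquad \Omega\in L^\infty(S^{d-1}),\quad\int_{S^{d-1}}\Omega=0 .
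\]
Given $1<p<\infty$, which conditions of $A_p$ type on weights $\sigma,w$ guarantee
\begin{equation}\label{e:T}
\|T(\sigma f)\|_{L^p(w)}\le C\|f\|_{L^p(\sigma)}
\end{equation}
for all of these operators? Here $f$ ranges over the dense class of functions for which $\sigma f$ is bounded and compactly supported.

For smooth kernels, a sharp answer is given by Orlicz bumps. Let $\av f_{A,Q}$ be the Luxemburg norm of $f$ for a Young function $A$ and the measure $dx/|Q|$ on a cube $Q$. Let $\overline A$ be the complementary function. Write $A\in B_p$ if $\int^\infty A(t)t^{-p-1}\,dt<\infty$. The \emph{bump condition} is
\begin{equation}\label{e:bump}
\sup_Q\ \av{\sigma^{1/p'}}_{\overline A,Q}\av{w^{1/p}}_{\overline B,Q}<\infty,\qquad A\in B_p,\quad B\in B_{p'} .
\end{equation}
It goes back to the following result.

\begin{prior}[P\'erez \cite{P}]\label{t:perez}
If $A\in B_p$, then $f\mapsto\sup_Q\one_Q\av f_{A,Q}$ is bounded on $L^p(\R^d)$. Under \eqref{e:bump}, the inequality \eqref{e:T} holds for the Hardy--Littlewood maximal operator.
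\end{prior}

Cruz-Uribe and P\'erez \cite{CP} conjectured that the same condition suffices for singular integrals. This was proved by Lerner, and for $p=2$, with a regularity assumption on the Young functions, by Nazarov, Reznikov, Treil and Volberg \cite{NRTV}.

\begin{prior}[Lerner \cite{Le}]\label{t:lerner}
Under \eqref{e:bump}, the inequality \eqref{e:T} holds for every Calder\'on--Zygmund operator $T$. The norm is at most a constant times the supremum in \eqref{e:bump}, and this constant depends only on $d,p,A,B$ and the Calder\'on--Zygmund constants of $T$.
\end{prior}

The principal examples are the \emph{log bumps}. Write $\av f_{q,\gamma,Q}$ for the norm given by a Young function comparable to $t^q\log^{q\gamma}(e+t)$, and put
\[
[\sigma,w]_{p,\alpha,\beta}:=\sup_Q\ \av{\sigma^{1/p'}}_{p',\alpha,Q}\av{w^{1/p}}_{p,\beta,Q}.
\]
Finiteness of this quantity is an instance of \eqref{e:bump} exactly when
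\begin{equation}\label{e:range}
\alpha>1/p,\qquad\beta>1/p'.
\end{equation}

Much less is known for $T_\Omega$. The sparse bound of Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} has an $L^s$ average, $s>1$, on one function. It gives \eqref{e:T} if one of the two bumps is a power bump. Li, P\'erez, Rivera-R\'ios and Roncal \cite{LPRR} reached the optimal bumps for the special pairs in which $\sigma^{1-p}$ is an Orlicz maximal function of $w$. We know of no result for general pairs with logarithmic bumps on both weights. The proof of Theorem~\ref{t:lerner} does not carry over, because Honz\'ik has shown that the usual sparse bound fails for $T_\Omega$; see \cite{HL}.

\begin{question}\label{q}
Does Theorem~\ref{t:lerner} hold for rough singular integrals? Does it at least hold for log bumps?
\end{question}

The first part has a negative answer for every $p$.

\begin{theorem}\label{t:counter}
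Let $d\ge2$ and $1<p<\infty$. There are doubling Young functions $A\in B_p$ and $B\in B_{p'}$, weights satisfying \eqref{e:bump}, and a continuous $\Omega$ of mean zero, such that \eqref{e:T} fails for $T_\Omega$.
\end{theorem}

Our main result concerns the second part.

\begin{theorem}\label{t:main}
Let $d\ge2$ and $1<p<\infty$. Suppose that $\alpha,\beta$ satisfy \eqref{e:range} and
\begin{equation}\label{e:extra}
\alpha+2\beta>1+1/p,\qquad 2\alpha+\beta>1+1/p'.
\end{equation}
Then for all weights $\sigma,w$ and all rough singular integrals,
\[
\|T_\Omega(\sigma f)\|_{L^p(w)}\le C_{d,p,\alpha,\beta}\|\Omega\|_\infty\,[\sigma,w]_{p,\alpha,\beta}\,\|f\|_{L^p(\sigma)} .
\]
\end{theorem}

For $p=2$, condition \eqref{e:extra} follows from \eqref{e:range}. Since \eqref{e:range} is necessary (Proposition~\ref{p:nec}), the answer in $L^2$ is complete: \emph{the condition $[\sigma,w]_{2,\alpha,\beta}<\infty$ suffices for all rough singular integrals if and only if $\alpha,\beta>1/2$.}

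For $p<2$, condition \eqref{e:extra} removes from \eqref{e:range} only the triangle with vertices $(\frac1p,\frac1{p'})$, $(\frac1p,\frac12)$ and $(\frac3p-1,\frac1{p'})$. The case $p>2$ is dual. We do not know what happens in this triangle. Nor does the proof treat iterated logarithmic bumps, even for $p=2$.

The log bump inequality of \cite{LPRR} is a special case of Theorem~\ref{t:main}, because for the pairs considered there $\alpha$ may be taken arbitrarily large. Also, the sharp reverse H\"older inequality \cite{HP} gives $[w^{-1},w]_{2,\alpha,\alpha}\lesssim[w]_{A_2}^{1/2+2\alpha}$. So the theorem contains, up to an arbitrarily small loss in the exponent, the sharp bound $[w]_{A_2}^{3/2}$ of Honz\'ik and Lerner \cite{HL}.

\bigskip

Bump conditions for singular integrals begin with Neugebauer \cite{Ne}; see \cite{CMP} for their history. For smooth kernels, later work has turned to separated bumps \cite{CRV,La,Z}. The $A_p$ theory of $T_\Omega$ begins with Duoandikoetxea and Rubio de Francia \cite{DR}.

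We borrow several ideas. The cancellation comes from Seeger \cite{S}, and the grouping of frequencies follows Hyt\"onen, Roncal and Tapiola \cite{HRT}. Lemma~\ref{l:corona} is a variant of the parallel corona of \cite{LSSU,Hy}, which Lacey \cite{La} applied to bump conditions. The testing computation in its proof follows Hyt\"onen and Li \cite{HyLi}. Two competing counts that balance at the square root of the frequency parameter, as in \eqref{e:L}, also occur in the one weight argument of \cite{HL}. The device of setting $\Omega=1$ on the directions of a lattice appears in Honz\'ik's work \cite{Ho}.

Section~\ref{s:back} lists the results that we quote, and \S\ref{s:general} contains a dyadic model and an embedding lemma. Theorem~\ref{t:main} is proved in \S\ref{s:proof}, and the negative results in \S\ref{s:examples}.

\section{Notation, Background}\label{s:back}

Implied constants depend only on $d,p,\alpha,\beta$. We write $F(E)=\int_EF\,dx$ and $\av F_Q=F(Q)/|Q|$. When a dyadic cube $Q$ is understood, $\E_sF$ is the function on $Q$ obtained by averaging $F$ over the subcubes $s$ generations below $Q$. The dyadic maximal operator of the grid in use is $\M$. A collection of cubes is \emph{sparse} if its members contain pairwise disjoint subsets of at least half their measure.

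We need two cases of the generalized H\"older inequality \cite[Ch.~5]{CMP}. For $\gamma>0$ and $h\ge1$,
\begin{gather}
\av{|u|\one_E}_Q\lesssim h^{-\gamma}\av u_{1,\gamma,Q}\qquad\text{if }E\subset Q,\ |E|\le2^{-h}|Q|,\label{e:small}\\
\av{uv}_{1,\gamma,Q}\lesssim\av u_{p',\alpha,Q}\av v_{p,\gamma-\alpha,Q}.\label{e:holder}
\end{gather}

Fix a smooth radial $\psi$, supported in $\{1/8\le|x|\le1/2\}$, with $\sum_k\psi(2^{-k}x)=1$ for $x\ne0$. Assume $\|\Omega\|_\infty\le1$, and set
\[
K_k(x)=\psi(2^{-k}x)\,\Omega(x/|x|)\,|x|^{-d}.
\]
Each $K_k$ has mean zero, and $\sum_{|k|\le k_0}K_k*F\to T_\Omega F$ in $L^2$ for $F\in L^2$. We use Seeger's estimates at a single scale.

\begin{prior}[Seeger {\cite[Propositions 1 and 2]{S}}]\label{t:seeger}
There is $\delta=\delta(d)>0$ with this property. Let $b=\sum b_S$, a sum over disjoint cubes $S$ of side $r\le2^{k+2}$, where $b_S$ is supported on $S$, has mean zero, and $\|b_S\|_1\le|S|$. Then $K_k*b=u+v$, with
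\[
\|u\|_2^2+\|v\|_1\lesssim(2^{-k}r)^{2\delta}\|b\|_1 .
\]
\end{prior}

If $b$ is supported on a cube $Q$ of side $3\cdot2^k$, then $K_k*b$ is supported on $2Q$, and Cauchy--Schwarz gives
\begin{equation}\label{e:seeger}
\|K_k*b\|_1\lesssim(2^{-k}r)^\delta|Q| .
\end{equation}

\begin{prior}[Cascante, Ortega and Verbitsky {\cite[Proposition 2.2]{COV}}]\label{t:cov}
Let $\mu$ be a locally finite measure, $1<p<\infty$, and let $c_Q\ge0$ be indexed by finitely many dyadic cubes of positive $\mu$ measure. Then
\[
\Bigl\|\sum_Qc_Q\one_Q\Bigr\|_{L^p(\mu)}^p\lesssim\sum_Qc_Q\mu(Q)\Bigl(\frac1{\mu(Q)}\sum_{Q'\subset Q}c_{Q'}\mu(Q')\Bigr)^{p-1}.
\]
\end{prior}

\section{General Considerations}\label{s:general}

Fix a smooth $\phi$ supported in $\{|x|\le1/2\}$ with integral one, and let $\phi_k=2^{-kd}\phi(2^{-k}\cdot)$. The functions $\phi_k*K_k$ are dilates of one smooth, compactly supported function of mean zero. So $\sum_{|k|\le k_0}\phi_k*K_k$ defines a Calder\'on--Zygmund operator uniformly in $k_0$, and Theorem~\ref{t:lerner} applies to it. The remainder has a dyadic form.

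\begin{lemma}\label{l:model}
Convolution with $\sum_{|k|\le k_0}(K_k-\phi_k*K_k)$ is a sum of $3^d$ operators
\[
\sum_Q\ \sum_{N=1,2,4,\dots}T_{Q,N},
\]
where $Q$ ranges over finitely many generations of a dyadic grid. For some $\delta=\delta(d)>0$, the following hold.
\begin{enumerate}
\item[(a)] The kernel of $T_{Q,N}$ is supported on $Q\times Q$ and is $O(|Q|^{-1})$. Moreover $T_{Q,N}=\E_NT_{Q,N}\E_N$ and $T_{Q,N}\one_Q=T_{Q,N}^*\one_Q=0$.
\item[(b)] $\|T_{Q,N}\|_{L^2\to L^2}\lesssim2^{-\delta N}$.
\item[(c)] For $1\le s\le N/2$,
\[
|\av{T_{Q,N}u,v}|+|\av{T_{Q,N}v,u}|\lesssim2^{-\delta s}|Q|\,\|\E_Nu\|_\infty\bigl\|\E_s|v|\bigr\|_\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a dyadic cube $J$ of side $2^k$, put $Q=3J$ and
\[
T_Qu=\one_J(K_k*u)-\phi_k*\bigl(\one_J(K_k*u)\bigr).
\]
Summing over $J$ gives $(K_k-\phi_k*K_k)*u$. The kernel of $T_Q$ is supported on $Q\times Q$, is $O(|Q|^{-1})$, and has mean zero in each variable. By the three lattice theorem \cite{LN}, the cubes $3J$ fall into $3^d$ dyadic grids.

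We claim that for $b$ supported on $Q$,
\begin{equation}\label{e:TQ}
\|T_Qb\|_1+\|T_Q^*b\|_1\lesssim2^{-\delta s}|Q|\,\bigl\|\E_s|b|\bigr\|_\infty\qquad\text{if }\E_sb=0 .
\end{equation}
Normalize $\|\E_s|b|\|_\infty=1$. For $T_Q$ the claim follows from \eqref{e:seeger}. For the adjoint, $T_Q^*b=\tilde K_k*\bigl(\one_J(b-\tilde\phi_k*b)\bigr)$, where the tilde denotes reflection. We have $\|\tilde\phi_k*b\|_\infty\lesssim2^{-s}$. The cubes $s$ generations below $Q$ that meet $\partial J$ carry $O(2^{-s}|Q|)$ of the $L^1$ norm of $b$. To those contained in $J$ we apply \eqref{e:seeger}. This proves \eqref{e:TQ}, taking $\delta\le1$.

For the measure $dx/|Q|$, the operators $T_Q(I-\E_s)$ and $T_Q^*(I-\E_s)$ therefore map $L^\infty$ to $L^1$ with norm $O(2^{-\delta s})$. They map $L^1$ to $L^\infty$ with norm $O(1)$. By interpolation, their $L^2$ norms are $O(2^{-\delta s/2})$.

Now define $T_{Q,1}=\E_1T_Q\E_1$, and for $N\ge2$,
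\begin{align*}
T_{Q,N}&=\E_NT_Q\E_N-\E_{N/2}T_Q\E_{N/2}\\
&=\E_NT_Q(\E_N-\E_{N/2})+(\E_N-\E_{N/2})T_Q\E_{N/2}.
\end{align*}
These sum to $T_Q$. The first line gives (a), and the second gives (b) with a smaller $\delta$. For (c), write $v=\E_sv+b$. Use (b) for $\E_sv$. For $b$, use the first line, and apply \eqref{e:TQ} to $\E_Nb$ and $\E_{N/2}b$.
\end{proof}

The weighted estimate that we need involves three packing constants. The important point is that $L_1$ and $L_2$ do not appear in the same product.

\begin{lemma}\label{l:corona}
Let $\mathcal P$ be a finite collection of dyadic cubes. For $Q\in\mathcal P$, let $U_Q,V_Q\subset Q$ be sets with $U_{Q'}\subset U_Q$ and $V_{Q'}\subset V_Q$ whenever $Q'\subset Q$. Suppose that
\[
\sigma(U_Q)^{1/p'}w(V_Q)^{1/p}\le a|Q|,\qquad Q\in\mathcal P .
\]
Let $F=\sigma f$ and $G=wg$ be non-negative, with $F(U_Q),G(V_Q)>0$. Let $\gamma_Q\ge0$ satisfy, for all $P\in\mathcal P$,
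\begin{equation}\label{e:three}
\begin{gathered}
\sum_{Q\subset P}\gamma_Q|Q|\le L_0|P|,\\
\sum_{Q\subset P}\gamma_QF(U_Q)\le L_1F(U_P),\qquad\sum_{Q\subset P}\gamma_QG(V_Q)\le L_2G(V_P).
\end{gathered}
\end{equation}
Then
\[
\sum_{Q\in\mathcal P}\gamma_Q\frac{F(U_Q)G(V_Q)}{|Q|}\lesssim a\bigl(L_0^{1/p'}L_1^{1/p}+L_0^{1/p}L_2^{1/p'}\bigr)\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)} .
\]
\end{lemma}

\begin{proof}
By scaling $w$, assume $a=1$. Put $f_Q=F(U_Q)/\sigma(U_Q)$ and $g_Q=G(V_Q)/w(V_Q)$. Construct $\mathcal F\subset\mathcal P$ by starting from the maximal cubes and, for each chosen $P$, adding the maximal $Q\subset P$ with $f_Q>2f_P$. Let $\pi_{\mathcal F}Q$ be the smallest member of $\mathcal F$ containing $Q$. The numbers $f_P$ grow geometrically along chains in $\mathcal F$, so
\[
\sum_{P\in\mathcal F}f_P^p\sigma(U_P)=\int f\sum_{P\in\mathcal F}f_P^{p-1}\one_{U_P}\,d\sigma\lesssim\|f\|_{L^p(\sigma)}\Bigl(\sum_{P\in\mathcal F}f_P^p\sigma(U_P)\Bigr)^{1/p'}.
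\]
Thus $\sum_{\mathcal F}f_P^p\sigma(U_P)\lesssim\|f\|^p_{L^p(\sigma)}$. Define $\mathcal G$ from $g_Q$ in the same way, with the corresponding bound.

By symmetry, it suffices to sum over $Q$ with $\pi_{\mathcal G}Q\subset\pi_{\mathcal F}Q$. For these cubes, $R=\pi_{\mathcal G}Q$ satisfies $\pi_{\mathcal F}R=\pi_{\mathcal F}Q$. With $c_Q=\gamma_QF(U_Q)/|Q|$, their sum is therefore at most $2\sum_{P\in\mathcal F}\int\Theta_P\,g^P\,dw$, where
\[
\Theta_P=\sum_{\pi_{\mathcal F}Q=P}c_Q\one_{V_Q},\qquad g^P=\max_{R\in\mathcal G,\ \pi_{\mathcal F}R=P}g_R\one_{V_R}.
\]
We have $\sum_P\|g^P\|_{L^{p'}(w)}^{p'}\lesssim\|g\|_{L^{p'}(w)}^{p'}$. By H\"older's inequality, it remains to show
\begin{equation}\label{e:test}
\|\Theta_P\|_{L^p(w)}^p\lesssim L_0^{p-1}L_1f_P^p\,\sigma(U_P).
\end{equation}

Theorem~\ref{t:cov} applies with the sets $V_Q$ in place of cubes. To see this, let $Q(y)$ be the smallest cube with $y\in V_{Q(y)}$, and push $w$ forward by $y\mapsto(y,\frac34\side Q(y))$. The image of $y$ lies in the dyadic cube $Q\times[0,\side Q)$ of $\R^{d+1}$ exactly when $y\in V_Q$. Hence
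\begin{equation}\label{e:cov}
\|\Theta_P\|^p_{L^p(w)}\lesssim\sum_Qc_Q\,w(V_Q)^{2-p}S_Q^{p-1},\qquad S_Q=\sum_{Q'\subset Q}c_{Q'}w(V_{Q'}),
\end{equation}
both sums being over cubes with $\mathcal F$-parent $P$.

Put $x_Q=\sigma(U_Q)/|Q|$ and $y_Q=w(V_Q)/|Q|$. Then $x_Q^{p-1}y_Q\le1$ and
\[
S_Q\le2f_P\sum_{Q'\subset Q}\gamma_{Q'}|Q'|\,x_{Q'}y_{Q'}.
\]
The first condition in \eqref{e:three}, applied to maximal cubes, gives
\[
\sum_{Q'\subset Q,\ x_{Q'}>t}\gamma_{Q'}|Q'|\le L_0|Q|\min(1,x_Q/t).
\]
Integrating in $t$, we get $\sum_{Q'\subset Q}\gamma_{Q'}|Q'|x_{Q'}^\theta\lesssim_\theta L_0|Q|x_Q^\theta$ for $0\le\theta<1$, and likewise for $y$.

If $p\le2$, use $x_{Q'}y_{Q'}\le x_{Q'}^{2-p}$ to get $S_Q\lesssim L_0f_P|Q|x_Q^{2-p}$. If $p\ge2$, use $x_{Q'}y_{Q'}\le y_{Q'}^{2-p'}$ to get $S_Q\lesssim L_0f_P|Q|y_Q^{2-p'}$. In both cases,
\[
c_Q\,w(V_Q)^{2-p}S_Q^{p-1}\lesssim(L_0f_P)^{p-1}\gamma_QF(U_Q).
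\]
Now \eqref{e:test} follows from \eqref{e:cov} and the second condition in \eqref{e:three}.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

Normalize so that $[\sigma,w]_{p,\alpha,\beta}=\|f\|_{L^p(\sigma)}=\|g\|_{L^{p'}(w)}=1$. We may assume that $F=\sigma f$ and $G=wg$ are non-negative, bounded and compactly supported. Fix one of the grids in Lemma~\ref{l:model}. It suffices to find $\eta>0$ such that
\begin{equation}\label{e:goal}
\sum_QI_Q\lesssim N^{-\eta},\qquad I_Q:=|\av{T_{Q,N}F,G}|,\qquad N=1,2,4,\dots
\end{equation}
Fix $N$. Sums are over the finitely many cubes of Lemma~\ref{l:model} with $\av F_Q\av G_Q>0$. All hypotheses are symmetric under exchanging $(F,\sigma,p,\alpha)$ with $(G,w,p',\beta)$ and taking adjoints.

Choose $0<\epsilon<1$ with $\alpha-\epsilon>1/p$ and $\beta-\epsilon>1/p'$. Define three quantities for $F$, and the same three for $G$:
\[
F^*_Q=\sup_{P\supset Q}\av F_P,\qquad F^\sharp_Q=\av F_{1,\epsilon,Q},\qquad\Delta_QF=1-\frac{\av{(\E_NF)^{1/2}}_Q}{\av F_Q^{1/2}} .
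\]
The supremum is over all cubes of the grid containing $Q$. Both $F_Q^*$ and $F_Q^\sharp$ are at least $\av F_Q$, and $0\le\Delta_QF\le1$.

The integrals of $(\E_jF)^{1/2}$ over a dyadic cube $P$ decrease in $j$. Telescoping gives
\begin{equation}\label{e:tele}
\sum_{Q\subset P}|Q|\av F_Q^{1/2}\Delta_QF\le N|P|\av F_P^{1/2}.
\end{equation}

\begin{lemma}\label{l:pack}
We have
\begin{gather}
\sum_Q|Q|\bigl(\Delta_QF\,\av F_QG_Q^\sharp+\Delta_QG\,F_Q^\sharp\av G_Q\bigr)\lesssim N,\label{e:pack}\\
I_Q\lesssim|Q|\av F_Q\av G_Q\,(\Delta_QF+\Delta_QG)\bigl(2^{-\delta N}+\min(\Delta_QF,\Delta_QG)^{1/2}\bigr).\label{e:IQ}
\end{gather}
\end{lemma}

\begin{proof}
Starting from the maximal cubes, form a stopping collection $\mathcal S$ in which the children of $P$ are the maximal $Q\subset P$ with $F_Q^\sharp>4F_P^\sharp$ or $G_Q^\sharp>4G_P^\sharp$. By convexity of the Young function, each alternative covers at most a quarter of $P$. So $\mathcal S$ is sparse.

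If $P$ is the stopping parent of $Q$, then $\av F_QG_Q^\sharp\le8\av F_Q^{1/2}(F_P^\sharp)^{1/2}G_P^\sharp$. By \eqref{e:tele} and symmetry, the left side of \eqref{e:pack} is $\lesssim N\sum_{P\in\mathcal S}|P|F_P^\sharp G_P^\sharp$. By \eqref{e:holder} and the bump condition,
\[
F_P^\sharp G_P^\sharp\lesssim\av{f\sigma^{1/p}}_{p,\epsilon-\alpha,P}\av{gw^{1/p'}}_{p',\epsilon-\beta,P}.
\]
These two Young functions are in $B_p$ and $B_{p'}$. Sparseness and Theorem~\ref{t:perez} give \eqref{e:pack}.

For \eqref{e:IQ}, put $u=\E_NF/\av F_Q$, so that $\av{(\sqrt u-1)^2}_Q=2\Delta_QF$. Split $u-1=u_1+u_2$, where $u_1$ is the part on $\{u\le4\}$. Then $|u_1|\le3|\sqrt u-1|$ and $0\le u_2\le3(\sqrt u-1)^2$. Hence
\[
\av{u_1^2}_Q+\av{u_2}_Q\lesssim\Delta_QF .
\]
Split $v-1=v_1+v_2$ in the same way, for $v=\E_NG/\av G_Q$. By Lemma~\ref{l:model}(a),
\[
I_Q=\av F_Q\av G_Q\,|\av{T_{Q,N}(u-1),v-1}|.
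\]
Use Lemma~\ref{l:model}(b) for the pair $u_1,v_1$, and the kernel bound for the other three pairs.
\end{proof}

The lemma gives $\sum I_Q\lesssim N$, which suffices for bounded $N$. From now on $N$ is large. Put
\[
H=N^{7/\epsilon},\qquad\kappa=6+7/\epsilon .
\]
The next lemma discards cubes, so that on those which remain we can measure $F$ and $G$ against the monotone quantities $F_Q^*$ and $G_Q^*$.

\begin{lemma}\label{l:select}
There is a collection $\mathcal Q$ such that $\sum_{Q\notin\mathcal Q}I_Q\lesssim N^{-1}$ and
\begin{gather}
\sum_{Q\in\mathcal Q}|Q|\bigl(\av F_QG_Q^\sharp+F_Q^\sharp\av G_Q\bigr)\lesssim N^5,\label{e:crude1}\\
\sum_{Q\in\mathcal Q}|Q|F_Q^*G_Q^*\lesssim N^{2\kappa-1}.\label{e:crude2}
\end{gather}
\end{lemma}

\begin{proof}
First discard the cubes with $\min(\Delta_QF,\Delta_QG)<N^{-4}$. By Lemma~\ref{l:pack}, they contribute $O(N^{-1})$, and the others satisfy \eqref{e:crude1}.

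Next discard those with $F_Q^\sharp>N^6\av F_Q$ or $G_Q^\sharp>N^6\av G_Q$. They contribute $O(N^{-1})$, by \eqref{e:crude1} and the bound $I_Q\lesssim|Q|\av F_Q\av G_Q$. Call the remaining collection $\mathcal Q'$. We claim that for every dyadic $P$,
\begin{equation}\label{e:carleson}
\sum_{Q\in\mathcal Q',\ Q\subset P}G(Q)\lesssim N^5H\,G(P).
\end{equation}

For $Q\in\mathcal Q'$, the inequality \eqref{e:small} shows that the part of $Q$ where $G>2^H\av G_Q$ carries $O(N^{-1})$ of the mass $G(Q)$. So at least half of the mass lies where $\av G_Q/4<G\le2^H\av G_Q$.

Fix $\mu\in2^{\mathbb Z}$, and consider the cubes in \eqref{e:carleson} with $\mu\le\av G_Q<2\mu$. Let $R$ be a maximal one. Since $\Delta_QG\ge N^{-4}$, the estimate \eqref{e:tele} for $G$ shows that those inside $R$ satisfy
\[
\sum_{Q\subset R}G(Q)\lesssim N^5G(R)\lesssim N^5G\bigl(R\cap\{\mu/4<G<2^{H+1}\mu\}\bigr).
\]
Summing over $R$ and $\mu$ proves \eqref{e:carleson}.

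A cube with $F_Q^*>t$ lies in $\{\M F>t\}$. So \eqref{e:carleson}, integration in $t$, and Theorem~\ref{t:perez} give
\[
\sum_{Q\in\mathcal Q'}|Q|F_Q^*\av G_Q\lesssim N^5H\int\M F\cdot G\,dx\lesssim N^{\kappa-1}.
\]
The same holds with $F$ and $G$ exchanged. Finally, discard the cubes with $\av F_Q<N^{-\kappa}F_Q^*$ or $\av G_Q<N^{-\kappa}G_Q^*$. They contribute $O(N^{-1})$, and the rest satisfy \eqref{e:crude2}.
\end{proof}

Let $\ell$ be the least power of two with $2^\ell\ge N^{2\kappa}$, so that $\ell\simeq\log N$. Call a term attached to $Q\in\mathcal Q$ \emph{negligible} if it is $O(2^{-\ell}|Q|F_Q^*G_Q^*)$. By \eqref{e:crude2}, such terms sum to $O(N^{-1})$.

Each point $x\in Q$ is now given two heights. They are the least numbers $m,h\in\{\ell,2\ell,4\ell,\dots\}$ such that
\[
\E_NF(x)\le2^mF_Q^*,\qquad\M F(x)\le2^hF_Q^* .
\]
Thus $m\le h$ and $m\le2dN$. Define $\tilde m,\tilde h$ from $G$ in the same way. The weak type inequality gives
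\begin{equation}\label{e:weak}
|Q\cap\{\M F>2^tF_Q^*\}|\le2^{-t}|Q|,\qquad t\ge0 .
\end{equation}
By \eqref{e:small}, the points with $h>2H$ therefore carry $F$-mass $O(N^{-7}|Q|F_Q^\sharp)$. By \eqref{e:crude1} and the kernel bound, these points contribute $O(N^{-2})$ to \eqref{e:goal}. The same holds for the points with $\tilde h>2H$.

There remain $O(\ell^4)$ choices of $(m,h,\tilde m,\tilde h)$. Fix one, and assume by symmetry that $m\le\tilde m$. Let $X_Q$ be the set of points of $Q$ with heights $(m,h)$ for $F$. Let $Y_Q$ be the set with heights $(\tilde m,\tilde h)$ for $G$. The main estimate is the following.

\begin{lemma}\label{l:main}
With $C=\alpha+2$,
\[
\sum_{Q\in\mathcal Q}|\av{T_{Q,N}(F\one_{X_Q}),G\one_{Y_Q}}|\lesssim N^{-1}+\ell^C\Bigl(N^{1/p'-\beta}+m^{1-\alpha}\min(m,N/m)^{1/p}N^{-\beta}\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of \eqref{e:goal}]
The logarithm of the last term is linear in $\log m$ on each side of $m=\sqrt N$. For $1\le m\le2dN$, that term is therefore controlled by its values at $m=1$, $\sqrt N$ and $N$. These values are
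\[
N^{-\beta},\qquad N^{(1+1/p-\alpha-2\beta)/2},\qquad N^{1-\alpha-\beta}.
\]
These exponents, and also $1/p'-\beta$, are negative by \eqref{e:range} and the first condition in \eqref{e:extra}. The symmetric case $m>\tilde m$ uses the second condition in \eqref{e:extra}. Powers of $\ell$ are harmless, so \eqref{e:goal} follows.
\end{proof}

It remains to prove Lemma~\ref{l:main}. We have $\E_N(F\one_{X_Q})\le2^mF_Q^*$ and $\E_N(G\one_{Y_Q})\le2^{\tilde m}G_Q^*$. If $\tilde m\le\delta N/4$, every term is negligible by Lemma~\ref{l:model}(b). So assume that
\begin{equation}\label{e:high}
\tilde h\ge\tilde m>\delta N/4>\ell .
\end{equation}
Then $\E_NG>2^{\tilde m/2}G_Q^*$ on $Y_Q$, by minimality of $\tilde m$. The next lemma says that only the part of $G$ which concentrates within $O(m)$ generations matters.

\begin{lemma}\label{l:Z}
There are an integer $s\lesssim m$ and sets $Z_Q\subset Y_Q$ such that $\E_sG>2^{m/2}G_Q^*$ on $Z_Q$, and, up to a negligible term,
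\[
|\av{T_{Q,N}(F\one_{X_Q}),G\one_{Y_Q}}|\lesssim|Q|^{-1}F(X_Q)G(Z_Q).
\]
\end{lemma}

\begin{proof}
If $\lceil3m/\delta\rceil>N/2$, take $s=N$ and $Z_Q=Y_Q$. Otherwise, take $s=\lceil3m/\delta\rceil$ and $Z_Q=Y_Q\cap\{\E_sG>2^mG_Q^*\}$. Then $\E_s(G\one_{Y_Q\setminus Z_Q})\le2^mG_Q^*$. By Lemma~\ref{l:model}(c), the contribution of $Y_Q\setminus Z_Q$ is $O(2^{-3m+2m}|Q|F_Q^*G_Q^*)$, which is negligible. On $Z_Q$, use the kernel bound.
\end{proof}

Let $\mathcal P$ consist of the $Q\in\mathcal Q$ with
\begin{equation}\label{e:P}
F(X_Q)\ge2^{-\ell}F_Q^*|Q|\qquad\text{and}\qquad G(Z_Q)\ge2^{-\ell}G_Q^*|Q| .
\end{equation}
The terms for the other cubes are negligible. For $Q\in\mathcal P$, define
\[
U_Q=\begin{cases}Q\cap\{\M F>2^{h/2}F_Q^*\}&h>\ell,\\ Q&h=\ell,\end{cases}\qquad V_Q=Q\cap\{\M G>2^{\tilde h/2}G_Q^*\}.
\]
Then $X_Q\subset U_Q$ and $Z_Q\subset V_Q$. Since $F_Q^*$ and $G_Q^*$ increase as $Q$ shrinks, these sets are nested as Lemma~\ref{l:corona} requires. Apply \eqref{e:weak} and \eqref{e:small} to $\sigma$ with $\gamma=\alpha p'$, and to $w$ with $\gamma=\beta p$. The bump condition then allows us to take
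\begin{equation}\label{e:a}
a\simeq\ell^\alpha h^{-\alpha}\tilde h^{-\beta}
\end{equation}
in Lemma~\ref{l:corona}. Put
\[
\zeta_Q=\frac{G(Z_Q)}{G(V_Q)}\le1,\qquad\gamma_Q=\zeta_Q\frac{F(X_Q)}{F(U_Q)}\le\zeta_Q .
\]
The sum in Lemma~\ref{l:corona} is then $\sum_{\mathcal P}|Q|^{-1}F(X_Q)G(Z_Q)$.

\begin{lemma}\label{l:counts}
The conditions \eqref{e:three} hold with
\begin{equation}\label{e:L}
L_0\simeq\ell m,\qquad L_1\simeq\ell h\min(m,N/m),\qquad L_2\simeq\tilde h .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $y\in Z_Q$, and that $Q'\ni y$ is at least $s$ generations below $Q$. Then $G_{Q'}^*>2^{m/2}G_Q^*$. Separating the generations modulo $s$, we find that for $t>0$ and $j\ge0$,
\begin{equation}\label{e:overlap}
\sum_{Q:\ t\le G_Q^*\le2^jt}\one_{Z_Q}\le s(2j/m+1)\lesssim j+m .
\end{equation}

\emph{The constant $L_2$.} On $Z_Q$ we have $2^{-\tilde h}\M G\le G_Q^*\le\M G$. So \eqref{e:overlap} gives $\sum_Q\one_{Z_Q}\lesssim\tilde h$. Since $Z_Q\subset V_P$ for $Q\subset P$,
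\[
\sum_{Q\subset P}\gamma_QG(V_Q)\le\sum_{Q\subset P}G(Z_Q)\lesssim\tilde h\,G(V_P).
\]

\emph{The constant $L_0$.} We prove the stronger bound
\begin{equation}\label{e:zeta}
\sum_{Q\subset P}\zeta_Q|Q|\lesssim\ell m|P| .
\end{equation}
For $\mu\in2^{\mathbb Z}$, consider the cubes $Q\subset P$ with $\mu\le G(V_Q)/|Q|<2\mu$. By \eqref{e:P}, they satisfy $\mu\le G_Q^*<2^{\ell+1}\mu$. By \eqref{e:overlap}, their sets $Z_Q$ have overlap $O(m)$. So those inside a maximal one, $R$, satisfy
\[
\sum_{Q\subset R}\zeta_Q|Q|\le\mu^{-1}\sum_{Q\subset R}G(Z_Q)\lesssim m\mu^{-1}G(V_R)\lesssim m|R| .
\]
The maximal cubes have total measure at most $|P|\min(1,\av G_P/\mu)$. There are none unless $\mu>2^{-\ell-1}\av G_P$. Summing over $\mu$ proves \eqref{e:zeta}.

\emph{The constant $L_1$.} We bound $\sum_{Q\subset P}\gamma_QF(U_Q)=\sum_{Q\subset P}\zeta_QF(X_Q)$ in two ways.

For $\lambda\in2^{\mathbb Z}$, consider the cubes $Q\subset P$ with $\lambda\le F(X_Q)/|Q|<2\lambda$. By \eqref{e:P}, they satisfy $\lambda\le F_Q^*<2^{\ell+1}\lambda$, so
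\[
X_Q\subset U_P\cap\{\lambda\le\M F<2^{h+\ell+1}\lambda\}.
\]
By \eqref{e:zeta}, those inside a maximal one, $R$, contribute $O(\ell m\lambda|R|)=O(\ell m\,F(X_R))$. Summing over $R$ and $\lambda$ gives the bound $O(\ell mh\,F(U_P))$. If $m=\ell$, this is all that is claimed, since $\ell^2\le N$.

If $m>\ell$, then on $X_Q$ we have $\E_NF>2^{m/2}F_Q^*$ and $2^{-h}\M F\le F_Q^*\le\M F$. The argument for \eqref{e:overlap}, with $N$ in place of $s$, gives $\sum_Q\one_{X_Q}\le N(2h/m+1)$. This yields the second bound, $O((Nh/m)F(U_P))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
By Lemmas~\ref{l:Z}, \ref{l:corona} and \ref{l:counts}, and by \eqref{e:a}, the sum is at most a constant times
\[
N^{-1}+\ell^{\alpha+2}h^{-\alpha}\tilde h^{-\beta}\Bigl(m^{1/p'}h^{1/p}\min(m,N/m)^{1/p}+m^{1/p}\tilde h^{1/p'}\Bigr).
\]
Since $\alpha>1/p$ and $h\ge m$, we may replace $h$ by $m$. Since $\beta>1/p'$ and \eqref{e:high} holds, we may replace $\tilde h$ by $N$. This gives the stated bound, and completes the proof of Theorem~\ref{t:main}.
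\end{proof}

\section{Irregular and Critical Bumps}\label{s:examples}

Theorem~\ref{t:counter} follows from a necessary condition that has no counterpart for smooth kernels.

\begin{proposition}\label{p:lattice}
Let $A,B$ be Young functions with
\begin{equation}\label{e:liminf}
\liminf_{t\to\infty}\frac{A^{-1}(t)B^{-1}(t)}{t\log t}=0 .
\end{equation}
Then there are weights for which the supremum in \eqref{e:bump} is finite, and a continuous $\Omega$ of mean zero for which \eqref{e:T} fails.
\end{proposition}

\begin{proof}
For large $t$, put $r=t^{-1/d}$ and $n=\lfloor c\,r^{-(d-1)/d}\rfloor$, where $c>0$ is a small dimensional constant. Define
\[
\Sigma=\bigl(\mathbb Z^d\cap[0,n)^d\bigr)+B(0,r),\qquad W=\Sigma+e_1/2 .
\]
The directions of the vectors in $W-\Sigma$ lie in a union of $(2n)^d$ caps of radius $O(r)$. For $c$ small, these caps cover at most a quarter of the sphere. So there is a continuous $\Omega$ of mean zero, with $|\Omega|\le1$, that equals $1$ on them. For $x\in W$,
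\begin{equation}\label{e:lower}
T_\Omega\one_\Sigma(x)=\int_\Sigma\frac{dy}{|x-y|^d}\gtrsim r^d\log n\simeq\frac{\log t}t .
\end{equation}

A cube $Q$ meeting both $\Sigma$ and $W$ has side at least $1/4$. So both sets have density $O(1/t)$ in $Q$. We have $\av{\one_E}_{\overline A,Q}=1/\overline A^{-1}(|Q|/|E|)$ for $E\subset Q$, and $u\le A^{-1}(u)\overline A^{-1}(u)$. It follows that
\[
\sup_Q\ \av{\one_\Sigma}_{\overline A,Q}\av{\one_W}_{\overline B,Q}\lesssim\frac{A^{-1}(t)B^{-1}(t)}{t^2}=:\frac1{b(t)} .
\]

Take a sequence $t_j\to\infty$ realizing \eqref{e:liminf}, with corresponding sets $\Sigma_j,W_j$. Put $\sigma_j=b(t_j)\one_{\Sigma_j}$ and $w_j=b(t_j)\one_{W_j}$. These pairs have uniformly bounded bump constants.

Translate the pairs off to infinity, one after another. Place the $j$th pair so far away that any cube meeting both it and an earlier pair satisfies
\[
\av{(\sigma_1+\dots+\sigma_j)^{1/p'}}_{\overline A,Q}\le1,\qquad\av{(w_1+\dots+w_j)^{1/p}}_{\overline B,Q}\le1 .
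\]
This is possible because such cubes can be made arbitrarily large. Then $\sigma=\sum\sigma_j$ and $w=\sum w_j$ have a finite bump constant.

Let $f_j$ and $g_j$ be the indicators of $\Sigma_j$ and $W_j$, normalized in $L^p(\sigma)$ and $L^{p'}(w)$. The maps $\Omega\mapsto\av{T_\Omega(\sigma f_j),wg_j}$ are bounded linear functionals on the continuous functions of mean zero. By \eqref{e:lower} and $|\Sigma_j|=|W_j|$, their norms are $\gtrsim b(t_j)t_j^{-1}\log t_j$, which tends to infinity. By the uniform boundedness principle, they are unbounded at a single $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $1<q<p$. Let $\Phi$ be a Young function equal to $v^{p+1}$ on $[0,1]$ and comparable to $v^q$ on $[1,\infty)$. With $t_j=2^{2^j}$, put
\[
A(u)=\sum_{j\ge1}j^{-2}t_j\,\Phi\bigl(u\,t_j^{-1/p}\bigr).
\]
The series converges and defines a doubling Young function. It is in $B_p$, since
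\[
\int_0^\infty A(u)\frac{du}{u^{p+1}}=\sum_jj^{-2}\int_0^\infty\Phi(v)\frac{dv}{v^{p+1}}<\infty .
\]
By convexity, $\Phi(v)\ge v$ for $v\ge1$. Hence $A^{-1}(t_j)\le j^2t_j^{1/p}$. Construct $B\in B_{p'}$ in the same way. Then $A^{-1}(t_j)B^{-1}(t_j)\le j^4t_j$, while $\log t_j\simeq2^j$. So \eqref{e:liminf} holds, and Proposition~\ref{p:lattice} applies.
\end{proof}

Finally, \eqref{e:range} cannot be relaxed even for a Riesz transform. This is known (compare \cite{LPRR}), and we include the short argument.

\begin{proposition}\label{p:nec}
Let $\alpha,\beta\ge0$. If \eqref{e:range} fails, there are weights with $[\sigma,w]_{p,\alpha,\beta}<\infty$ for which \eqref{e:T} fails with $\Omega(\theta)=\theta_1$.
\end{proposition}

\begin{proof}
By duality, assume $\beta\le1/p'$. Take
\[
w=\one_{B(0,1)},\qquad\sigma(x)=\frac{|x|^{d(p'-1)}}{\log|x|}\one_{\{|x|>4\}}.
\]
A cube meeting both supports has side $\rho\gtrsim1$. On it,
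\[
\av{\sigma^{1/p'}}_{p',\alpha,Q}\lesssim\rho^{d/p}\log^{-1/p'}(e+\rho),\qquad\av{w^{1/p}}_{p,\beta,Q}\lesssim\rho^{-d/p}\log^\beta(e+\rho).
\]
So the bump constant is finite. But $|T_\Omega^*w(x)|\gtrsim|x|^{-d}$ when $x_1>|x|/2>2$. Therefore $\int|T_\Omega^*w|^{p'}\,d\sigma=\infty$, contradicting the dual form of \eqref{e:T}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{COV} C. Cascante, J. M. Ortega and I. E. Verbitsky, \emph{Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels}, Indiana Univ. Math. J. 53 (2004), 845--882.

\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE 10 (2017), 1255--1284.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Weights, Extrapolation and the Theory of Rubio de Francia}, Birkh\"auser, 2011.

\bibitem{CP} D. Cruz-Uribe and C. P\'erez, \emph{On the two-weight problem for singular integral operators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 821--849.

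\bibitem{CRV} D. Cruz-Uribe, A. Reznikov and A. Volberg, \emph{Logarithmic bump conditions and the two-weight boundedness of Calder\'on--Zygmund operators}, Adv. Math. 255 (2014), 706--729.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

\bibitem{Ho} P. Honz\'ik, \emph{Multilinear rough singular integral operators may not be of the weak type at the endpoint}, arXiv:2610.10856.

\bibitem{HL} P. Honz\'ik and A. K. Lerner, \emph{The sharp power of the $A_2$ characteristic for rough homogeneous singular integrals}, arXiv:2612.32143.

\bibitem{Hy} T. Hyt\"onen, \emph{The $A_2$ theorem: remarks and complements}, arXiv:1212.3840.

\bibitem{HyLi} T. Hyt\"onen and K. Li, \emph{Weak and strong $A_p$--$A_\infty$ estimates for square functions and related operators}, Proc. Amer. Math. Soc. 146 (2018), 2497--2507.

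\bibitem{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE 6 (2013), 777--818.

\bibitem{HRT} T. Hyt\"onen, L. Roncal and O. Tapiola, \emph{Quantitative weighted estimates for rough homogeneous singular integrals}, Israel J. Math. 218 (2017), 133--164.

\bibitem{La} M. T. Lacey, \emph{On the separated bumps conjecture for Calder\'on--Zygmund operators}, arXiv:1310.3507.

\bibitem{LSSU} M. T. Lacey, E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. 163 (2014), 2795--2820.

\bibitem{Le} A. K. Lerner, \emph{On an estimate of Calder\'on--Zygmund operators by dyadic positive operators}, J. Anal. Math. 121 (2013), 141--161.

\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019), 225--265.

\bibitem{LPRR} K. Li, C. P\'erez, I. P. Rivera-R\'ios and L. Roncal, \emph{Weighted norm inequalities for rough singular integral operators}, J. Geom. Anal. 29 (2019), 2526--2564.

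\bibitem{NRTV} F. Nazarov, A. Reznikov, S. Treil and A. Volberg, \emph{A Bellman function proof of the $L^2$ bump conjecture}, J. Anal. Math. 121 (2013), 255--277.

\bibitem{Ne} C. J. Neugebauer, \emph{Inserting $A_p$-weights}, Proc. Amer. Math. Soc. 87 (1983), 644--648.

\bibitem{P} C. P\'erez, \emph{On sufficient conditions for the boundedness of the Hardy--Littlewood maximal operator between weighted $L^p$-spaces with different weights}, Proc. London Math. Soc. (3) 71 (1995), 135--157.

\bibitem{S} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. 9 (1996), 95--105.

\bibitem{Z} Y. Zhou, \emph{The separated Orlicz bump theorem in $L^2$}, arXiv:2610.35949.

\end{thebibliography}

\end{document}
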